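\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\title{The minimum spectral radius of\\ maximal planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O determined the maximal outerplanar graph with the smallest spectral radius and asked the same question for maximal planar graphs. We determine the degrees and the limiting shape of the minimizers, and the first two terms of their spectral gap to $6$. For all sufficiently large $n$, every $n$-vertex minimizer has twelve vertices of degree $5$ and $n-12$ vertices of degree $6$, so it is the dual of a fullerene. After rescaling, the minimizers converge to the surface of the regular icosahedron. Their spectral radius is $6-40\sqrt3\,\pi/\bigl(n(\log n+C+o(1))\bigr)$, where $C=16.688\ldots$ is given in closed form. The proof treats the vertices of degree other than $6$ as electric charges. We show that they form twelve clusters of charge one, that a single vertex of degree $5$ is strictly better than any other such cluster, and that the regular icosahedron is the unique optimum of the resulting Coulomb problem on flat spheres with twelve cone points. No computer search is used.
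\end{abstract}

\section{Introduction}

Let $A(G)$ be the adjacency matrix of a graph $G$, and let $\rho(G)$ be its largest eigenvalue, the \emph{spectral radius} of $G$. The Brualdi--Solheid problem~\cite{BS} asks which members of a class of graphs have extreme spectral radius. For planar graphs the maximum is known. Boots and Royle, and independently Cao and Vince, conjectured that it is attained by $K_2\vee P_{n-2}$ for $n\ge9$. Tait and Tobin~\cite{TT} proved this for large $n$, and Liu, Ning, and Wang~\cite{LNW} recently settled the remaining cases.

The minimum is of interest among edge-maximal graphs. O~\cite{O} proved that the square of the path is the unique minimizer among maximal outerplanar graphs, and asked for the minimizers among maximal planar graphs~\cite[Question~4.1]{O}. On the evidence of an enumeration for $n\le12$, he expected them to be as nearly $6$-regular as Euler's formula permits. This is a planar counterpart of Hong's question~\cite{Hong} of whether the degrees of a minimizer with given order and size differ by at most one. The average degree gives $\rho(G)\ge6-12/n$ for an $n$-vertex maximal planar graph, and the bound of Ben-Shimon, Eisner, and Hoory~\cite{BEH} improves this to $6-(10+o(1))/n$. We confirm the expectation of O for large $n$, find the shape of the minimizers, and show that the true gap to $6$ has order $1/(n\log n)$.

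A \emph{dual fullerene} is a maximal planar graph in which twelve vertices have degree $5$ and all others have degree $6$. For a maximal planar graph $G$, let $S(G)$ be the surface obtained by making every face an equilateral triangle of side $1$. Logarithms are natural, and $\gamma$ is Euler's constant.

\begin{thm}\label{thm:main}
For each $n$, let $G_n$ be an $n$-vertex maximal planar graph with minimum spectral radius. The following hold as $n\to\infty$.
\begin{itemize}
\item[\rm (i)] For all sufficiently large $n$, the graph $G_n$ is a dual fullerene.
\item[\rm (ii)] The vertices of degree $5$ are joined in $S(G_n)$ by $30$ geodesics of length $(1+o(1))\sqrt{n/10}$, which cut $S(G_n)$ into $20$ flat triangles arranged as the faces of an icosahedron.
\item[\rm (iii)] We have
$$\rho(G_n)=6-\frac{40\sqrt3\,\pi}{n\,(\log n+C+o(1))},$$
where
$$C=\frac{10\pi}{\sqrt3}+2\gamma+\log\frac{8\sqrt3\,\pi^2}{5\,\Gamma(1/3)^6}=16.688\ldots.$$
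\end{itemize}
\end{thm}

Here is an outline of the proof. The number $6-\rho(G)$ is the least eigenvalue of the Laplacian of $G$ plus the potential $6-\deg(v)$, which we regard as a charge. Section~\ref{sec:tools} contains the tools. If $\rho(G)\le6$, then only boundedly many vertices are charged (Lemma~\ref{lem:few}), and every isolated cluster of them has positive total charge (Lemma~\ref{lem:stable}). The latter uses the logarithmic cutoff familiar from stable minimal surfaces. A cluster of charge one affects the eigenvalue through its capacity, and a single vertex of degree $5$ has strictly the largest capacity (Lemma~\ref{lem:cap}). We prove this by growing and merging sets, in the manner of the vortex ball construction of Jerrard~\cite{Jerrard} and Sandier~\cite{Sandier}.

The positions of the clusters enter through the Coulomb energy of twelve charges in a uniform background, on a flat sphere whose cone points are the charges. Proposition~\ref{pro:ico} shows that the regular icosahedron is the unique optimum. In the plane, the corresponding optimality of the triangular lattice was proved very recently with computer assistance~\cite{OpenAI,MS}. We do not use those results. Our argument begins with the smearing of charges, as in Lieb and Narnhofer~\cite{LN} and Sari and Merlini~\cite{SM}, and with an area estimate in the style of Fejes T\'oth~\cite{FT}. These leave a small error, which we remove by transplanting the exact solution from the icosahedron.

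In Section~\ref{sec:main}, we use a surgery of Thurston~\cite{Thurston} to construct a nearly icosahedral dual fullerene of every large order, and we compute its spectral radius. We then show that a graph violating (i) or (ii) has larger spectral radius. The numerical estimates are collected in the Appendix.

\section{Definitions and Tools}\label{sec:tools}

A \emph{triangulation} is a connected, locally finite simplicial triangulation $X$ of an orientable surface without boundary, and $S(X)$ is defined as above. The maximal planar graphs with at least four vertices are the triangulations of the sphere. The \emph{charge} of a vertex is $k(v)=6-\deg(v)$, and $k(U)=\sum_{v\in U}k(v)$. On the sphere the total charge is $12$. A vertex is \emph{irregular} if $k(v)\ne0$; all our triangulations have finitely many irregular vertices. We write $N[U]$ for the closed neighborhood of $U$ and $e(U)$ for the number of edges leaving $U$. Put $H=6I-A(X)$ and
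$$D(f)=\sum_{uv\in E(X)}(f(u)-f(v))^2,\qquad Q(f)=D(f)+\sum_vk(v)f(v)^2 .$$
Then $Q(f)=f^{\mathsf T}Hf$ for finitely supported $f$. A bar denotes a mean value. If $G$ has $n$ vertices and $\lambda(G):=6-\rho(G)$ is nonnegative, then
\begin{equation}\label{eq:ray}
Q(f)\ge n\lambda(G)\,\bar f^{\,2}\qquad\text{for all }f.
\end{equation}

Consider a complete flat surface with a finite nonempty set $Y$ of cone points. Let $\vartheta(t)$ be the total measure of the directions at points of $Y$ in which the geodesic of length $t$ is a shortest path from its endpoint to $Y$. Then $\vartheta$ is nonincreasing, and polar coordinates give
\begin{equation}\label{eq:polar}
\int F(\operatorname{dist}(x,Y))\,dx=\int_0^\infty F(t)\,\vartheta(t)\,t\,dt .
\end{equation}

\begin{lemma}\label{lem:few}
A maximal planar graph $G$ with $n\ge72$ vertices and $\rho(G)\le6$ has maximum degree at most $36$ and at most $1008$ irregular vertices.
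\end{lemma}

\begin{proof}
The first bound follows from $\rho(K_{1,d})=\sqrt d$. Let $f$ be the Perron vector. Summing $\sum_{u\sim v}f(u)/f(v)=\rho(G)$ over $v$ gives
$$\sum_{uv\in E(G)}\Bigl(\frac{f(u)}{f(v)}+\frac{f(v)}{f(u)}-2\Bigr)=n\rho(G)-(6n-12)\le12 .$$
Since $35/6\le\rho(G)\le6$, an irregular vertex $v$ has a neighbor $u$ with $f(u)/f(v)\notin(6/7,7/6)$. Such an edge contributes at least $1/42$, so there are at most $504$ of them.
\end{proof}

The \emph{cell} of a vertex is its Voronoi region in $S(X)$. At a vertex of degree $6$ it is a regular hexagon of area $\sqrt3/2$. The \emph{discretization} of a function on $S(X)$ assigns to each vertex the mean of the function over its cell.

\begin{lemma}\label{lem:avg}
Let $\Phi$ be a Lipschitz function on $S(X)$ that is constant on the ball of radius $2$ about each irregular vertex. Its discretization $f$ satisfies $D(f)\le\sqrt3\int|\nabla\Phi|^2$.
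\end{lemma}

\begin{proof}
Edges at irregular vertices contribute nothing. Let $uv$ be any other edge, with unit vector $e$, and let $C_u$ be the cell of $u$. The translates $C_u+se$ for $0\le s\le1$ lie in the faces at $u$ or $v$, and $C_u+e=C_v$. By the Cauchy--Schwarz inequality,
$$(f(v)-f(u))^2\le\frac2{\sqrt3}\int_0^1\int_{C_u+se}(\partial_e\Phi)^2\,dx\,ds .$$
Near any point where $\nabla\Phi\ne0$, the triangulation agrees with the triangular lattice, in which the sets $C_u+se$ tile the plane for fixed $s$ and $e$. The sum of $(\partial_e\Phi)^2$ over the three lattice directions is $\frac32|\nabla\Phi|^2$.
\end{proof}

Throughout the paper,
$$\theta=\frac{5\pi}3,\qquad \beta=\sqrt3\,\theta=9.068\ldots,\qquad h(t)=1+\frac{\log t+\gamma+\log(2\sqrt3)}{\beta}.$$
We call an infinite triangulation \emph{stable} if its set of irregular vertices is finite and nonempty and $Q(f)\ge0$ for all finitely supported $f$. We use the following theorem of Huber, Hartman, and Shiohama (see~\cite{SST}): a complete open connected surface whose curvature has compact support has finite topological type, and the area of a ball of radius $t$ is $\frac12(2\pi\chi-\kappa+o(1))t^2$, where $\chi$ is the Euler characteristic and $\kappa$ is the total curvature.

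\begin{lemma}\label{lem:stable}
Let $X$ be stable, with set $Y$ of irregular vertices.
\begin{itemize}
\item[\rm (i)] If $g=1$ outside a finite set, then $Q(g)\ge0$. Moreover, $k(Y)\ge1$.
\item[\rm (ii)] The surface $S(X)$ is homeomorphic to the plane, and $\vartheta(t)\to2\pi-\frac\pi3k(Y)$.
\item[\rm (iii)] Suppose that $k(Y)=1$. Every cycle $Z$ with $Y$ in its interior lies in a closed disc $\Omega$ of perimeter $L\le|Z|$ such that the curve at distance $t$ from $\Omega$ has length $L+\theta t$ for all $t>0$. Outside a compact set, $S(X)$ is isometric to the end of a cone of angle $\theta$, whose radial coordinate $r$ satisfies $r=\operatorname{dist}(\cdot,\Omega)+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Phi$ equal $1$ within distance $R$ of $Y$, vanish beyond distance $R^2$, and be linear in the logarithm of the distance in between. By~\eqref{eq:polar} and Lemma~\ref{lem:avg}, its discretization $f$ has $D(f)=O(1/\log R)$. For large $R$ we have $0\le Q(gf)=Q(g)+D(f)$, so $Q(g)\ge0$. Now fix $v\in Y$, and let $g(v)=1-k(v)/6$ and $g=1$ elsewhere. Then $Q(g)=k(Y)-k(v)^2/6$, so the integer $k(Y)$ is positive.

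(ii) Smooth the cone points and apply the theorem above, with $\kappa=\frac\pi3k(Y)>0$. It gives $\chi>0$, so the surface is a plane. The limit of $\vartheta$ follows from~\eqref{eq:polar}.

(iii) By (ii), the infinite shortest rays from $Y$ have directions of total measure $\theta$. Hence a cycle that surrounds $Y$ at distance at least $t$ has length at least $\theta t$, and only finitely many cycles of a given length surround $Y$. Among the discs that contain $Z$ and are bounded by cycles, choose $\Omega$ with the least perimeter and, subject to this, the most faces. Its boundary has no chord outside $\Omega$. A boundary vertex in exactly two outer faces could be replaced by its outer neighbor. Thus every boundary vertex lies in at least three outer faces, that is, $\Omega$ has convex boundary.

The exterior of $\Omega$ is flat. By the Gauss--Bonnet formula, the boundary has total turning $\theta$, and the outward normal geodesics neither cross nor return to $\Omega$. So the exterior consists of a half-strip on each boundary edge and of sectors of total angle $\theta$ at the corners. This gives the length $L+\theta t$. Cut the exterior along a normal ray and unroll it in the plane. The two sides of the cut are identified by a rotation through $\theta$, and we take $r$ to be the distance from the center of this rotation.
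\end{proof}

If $Y$ is a single vertex of degree $5$, then $X$ consists of five sectors of the triangular lattice, and we call it the \emph{standard cone}. The triangular lattice has a potential kernel $a$, which is invariant under the symmetries fixing $0$, is harmonic off $0$, vanishes at $0$, and equals $1/6$ at the neighbors of $0$. It satisfies
$$a(v)=\frac{\log|v|+\gamma+\log(2\sqrt3)}{2\sqrt3\,\pi}+O(|v|^{-2}).$$
This is a case of a theorem of Kenyon, in the form due to B\"ucking; see~\cite[Section~2.2]{CS}. On each sector of the standard cone put $h_0=1+\frac65a$. Then $h_0\ge1$, with equality at the apex, and
\begin{equation}\label{eq:cone}
Hh_0=0,\qquad h_0(v)=h(r(v))+O(r(v)^{-2}).
\end{equation}

For a stable $X$ with $k(Y)=1$ and for large $R$, let $\operatorname{cap}(R)$ be the minimum of $Q(g)$ over the functions $g$ that equal $1$ at all vertices with $r\ge R$.

\begin{lemma}\label{lem:cap}
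Let $X$ be stable with $k(Y)=1$. There is a constant $c_X\ge0$, positive unless $X$ is the standard cone, such that
$$\operatorname{cap}(R)\le\frac1{h(R)+c_X+o(1)}\qquad(R\to\infty).$$
\end{lemma}

\begin{proof}
First let $X$ be the standard cone. Let $\tau=h(R)+o(1)$ be the minimum of $h_0$ on $\{r\ge R\}$, and put $g=\min\{h_0,\tau\}$. Summing $Hh_0=0$ over $\{h_0\le t\}$ shows that the increments of $h_0$ along the edges leaving this set add up to $1$. Integrating over $1\le t\le\tau$ gives $D(g)\le\tau-1$. Hence $Q(g/\tau)\le1/\tau$.

Now suppose that $X$ is not the standard cone, so that $\sigma:=\sum_{v\in Y}|k(v)|\ge3$. Consider finite sets $U\supseteq N[Y]$ all of whose components meet $Y$. Let $y(U)$ be the minimum of $Q(g)$ over the functions with $g(v)=1$ whenever $N[v]\not\subseteq U$. Then $0\le y(U)\le1$, and $y$ is nonincreasing in $U$. If some $y(U)$ is $0$, then $\operatorname{cap}(R)=0$ for large $R$ and we are done. Otherwise put
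$$\Xi(U)=\frac1{y(U)}-h\Bigl(\frac{e(U)+25}{10}\Bigr).$$
We will find a connected $U$ with $\Xi(U)>0$.

We start with $U=N[Y]$. Every vertex of $U\setminus Y$ has at least three neighbors in $U$, so $e(U)\le3\sum_{v\in Y}\deg(v)<18\sigma$. For finitely supported $w$, summing $(w(u)+w(v)+w(z))^2$ over the faces $uvz$ gives $\sum_v\deg(v)w(v)^2+2w^{\mathsf T}A(X)w\ge0$. Hence
$$Q(1+w)\le1+\sum_v\Bigl(2k(v)w(v)+\bigl(9-\tfrac12k(v)\bigr)w(v)^2\Bigr).$$
Minimizing over $w$ supported on $Y$, we obtain
$$y(U)\le1-\sum_{v\in Y}\frac{k(v)^2}{9-k(v)/2}\le1-\frac{\sigma}{9.5}.$$
Thus $1/y(U)\ge1+\sigma/6.5$, and
$$\Xi(U)\ge\frac\sigma{6.5}-\frac{1.82+\log(1.8\sigma+2.5)}{\beta}.$$
The right side exceeds $0.03$ at $\sigma=3$ and increases with $\sigma$.

As long as $U$ is disconnected, we enlarge it without decreasing $\Xi$. If a vertex outside $U$ has at least four neighbors in $U$, we add it; this decreases $e(U)$. Otherwise we choose a component $U_1$ with $k(U_1)\ge1$ and pass to $U'=U\cup N[U_1]$. We now estimate $e(U')$ and $y(U')$.

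Let $t_j$ be the number of faces with exactly $j$ vertices in $U_1$, and put $e_1=e(U_1)$. The complex induced by $U_1$ is connected and planar, so it has Euler characteristic $\chi\le1$. Counting the incidences of its vertices and edges with faces gives
\begin{equation}\label{eq:faces}
t_1+t_2=e_1,\qquad t_1-t_2=6\chi-k(U_1)\le5,\qquad\text{so}\qquad t_1\le\tfrac12(e_1+5).
\end{equation}
Each vertex of $U^+=N[U_1]\setminus U_1$ has degree $6$ and at most three neighbors in $U_1$. It therefore has at least two neighbors in $U^+$ and lies in at least two of the faces counted by $t_1$. Hence $|U^+|\le t_1$ and $e(N[U_1])\le4|U^+|-e_1\le e_1+10$. It follows that $e(U')\le e(U)+10$.

Let $g$ attain $y=y(U)$. Then $y=\sum_jy_j$, where $y_j$ is the contribution of the vertices and edges of the component $U_j$, and each $y_j$ is minimized separately. The test function in the proof of Lemma~\ref{lem:stable}(i) gives $y_j\le k(U_j)-1/6$. There is at least one component other than $U_1$, and these components have total charge at most $0$. Hence $y_1\ge y+1/6\ge7y/6$. Multiplying $g$ on $U_1$ by $e_1/(y_1+e_1)$ gives $y(U')\le y-y_1^2/(y_1+e_1)$. Therefore
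$$\frac1{y(U')}-\frac1y\ge\frac{y_1^2}{y^2(y_1+e_1)}\ge\frac{49/36}{7/6+e_1}>\frac{10}{\beta\,(e(U)+25)}.$$
The last quantity bounds the increase of the second term of $\Xi$, so $\Xi(U')\ge\Xi(U)$.

Only finitely many steps of the first kind can occur in a row. Each step of the second kind increases the radius of the largest ball in $U$ about some vertex of $Y$. Once such a ball contains $Y$, the set $U$ is connected. So we reach a connected $U$ with $\Xi(U)>0$.

By~\eqref{eq:faces}, applied to $U$, the outer boundary of the union of the faces meeting $U$ is a cycle of length at most $(e(U)+5)/2$ around $U$. Take $\Omega$ and $L$ from Lemma~\ref{lem:stable}(iii), so that $2+L/\theta\le(e(U)+25)/10$. Let $t$ be the distance from $\Omega$, truncated to the interval $[2,R-c]$ for a large constant $c$, and let $f$ be the discretization of
$$\frac1{y(U)}+h(t+L/\theta)-h(2+L/\theta).$$
Then $f=1/y(U)$ on $\Omega$, and on $\{r\ge R\}$ the function $f$ equals a constant $\tau\ge h(R)+\Xi(U)+o(1)$. Lemma~\ref{lem:avg} and $\beta=\sqrt3\theta$ give $D(f)\le\tau-1/y(U)$. If $g$ attains $y(U)$, then $Q(gf)=1/y(U)+D(f)\le\tau$. Hence $\operatorname{cap}(R)\le1/\tau$, and we may take $c_X=\Xi(U)$.
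\end{proof}

The last tool concerns the positions of the charges. Let $\mathcal M$ be the class of flat spheres of area $5\sqrt3$ with twelve cone points of angle $\theta$. It contains the regular icosahedron with unit edges. Put $\Theta=12\theta=20\pi$ and $m=\Theta/(5\sqrt3)=4\pi/\sqrt3$. A \emph{connection} is a geodesic segment whose ends are cone points, possibly equal, and whose interior contains no cone point.

Every $M\in\mathcal M$ has a Delaunay triangulation~\cite{BoS}: a set of $30$ connections that cuts $M$ into $20$ flat triangles, such that the two angles opposite each edge add up to at most $\pi$. We fix one, write $l_e$ for its edge lengths, and put
$$x_e=l_e^2-1,\qquad \delta(M)=\min\Bigl\{1,\sum_ex_e^2\Bigr\}.$$
On $M$, let $r$ be the distance to the nearest cone point. A function $\varphi$ is \emph{admissible} if $\varphi-\log r$ is Lipschitz and has the same value $c(\varphi)$ at all cone points. Define
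$$J(\varphi)=\lim_{\varepsilon\to0}\Bigl(\int_{r>\varepsilon}|\nabla\varphi|^2+\Theta\log\varepsilon\Bigr)-2m\int_M\varphi+2\Theta\,c(\varphi).$$
Adding a constant to $\varphi$ does not change $J(\varphi)$.

Let $\omega=e^{2\pi i/3}$. Let $\varphi_0$ be the $\mathbb Z[\omega]$-periodic function on the plane with $\Delta\varphi_0=-m$ off the lattice and $\varphi_0(z)=\log|z|+o(1)$ at $0$. Kronecker's limit formula and the Chowla--Selberg formula (see~\cite{Weil}) give its mean value:
$$\mu:=\bar\varphi_0=\log\frac{2\pi}{3^{1/4}\,\Gamma(1/3)^3}=-1.3930379\ldots.$$
The function $\varphi_0$ has all the symmetries of the lattice, so it defines an admissible function on the regular icosahedron. There Green's formula gives $J(\varphi_0)=J_0:=-\Theta\mu$.

\begin{pro}\label{pro:ico}
There is an absolute constant $K$ such that every $M\in\mathcal M$ has an admissible function $\varphi$ with
$$J(\varphi)\le J_0-10^{-4}\,\delta(M),$$
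for which $c(\varphi)=0$, $|\bar\varphi|\le K$, and $\varphi-\log r$ is $K$-Lipschitz.
\end{pro}

\begin{proof}
Put $b=1/\sqrt2$. We use one of three functions, depending on how far $M$ is from the icosahedron. In each case we subtract a constant at the end to make $c(\varphi)=0$.

\medskip\noindent\textit{Step 1: a connection shorter than $b$.} Let $r_0=\sqrt{2/m}$. Put $\psi_1(t)=\log(t/r_0)+\frac12(1-t^2/r_0^2)$ for $t\le r_0$, and $\psi_1(t)=0$ for $t\ge r_0$. By~\eqref{eq:polar},
$$J(\psi_1(r))=\Theta\bigl(\tfrac34-\log r_0\bigr)-\int_0^{r_0}(\psi_1'^2-2m\psi_1)\,(\Theta-\vartheta(t))\,t\,dt .$$
The first term is less than $J_0+0.079$. Since $\psi_1'\ge m(r_0-t)$, we have $\psi_1'^2-2m\psi_1\ge2m^2(r_0-t)^2$.

Suppose that some connection is shorter than $b$. For $b/2<t\le r_0$, let $\alpha=\arccos(b/2t)$, which is less than $\pi/3$. The surface $M$ has nonnegative curvature. By hinge comparison, a shortest path of length $t$ that leaves one end of the connection at an angle less than $\alpha$ to it ends at distance less than $t$ from the other end. Thus two intervals of directions, each of length $2\alpha$, are not counted in $\vartheta(t)$. If the connection is a loop, then their centers are at least $\pi/3$ apart, because the holonomy of $M$ consists of rotations by multiples of $\pi/3$. Hence $\Theta-\vartheta(t)\ge3\alpha$. Also $t\alpha\ge\sqrt{t^2-b^2/4}\ge\sqrt{b(t-b/2)}$. So the integral is at least
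$$6m^2\sqrt b\cdot\tfrac{16}{105}\,(r_0-b/2)^{7/2}>0.084,$$
and $J(\psi_1(r))<J_0-0.005$. From now on we assume that every connection has length at least $b$.

\medskip\noindent\textit{Step 2: pair interactions.} Put $p(t)=\frac4\pi\max\{1-2t,0\}$. Then $\mathsf p(z)=p(|z|^2)$ is a probability density on the disc of radius $b$. Let $\psi(t)=\log(t/b)+\frac34-2t^2+t^4$ for $t\le b$, and $\psi(t)=0$ for $t\ge b$. Viewed as a radial function on the plane, $\psi$ is nonpositive and satisfies $\Delta\psi=2\pi(\delta_0-\mathsf p)$. On $M$ define
$$\Psi(x)=\sum_\sigma\psi(|\sigma|),\qquad N(x)=2\pi\sum_\sigma p(|\sigma|^2),$$
where $\sigma$ runs over the geodesic segments of length less than $b$ from a cone point to $x$.

The exponential map at a cone point is a local isometry on the open ball of radius $b$, so $\Delta\Psi=-N$ off the cone points. If two of the segments ending at $x$ are laid out in the plane, then their other ends are at least $b$ apart, since otherwise there would be a connection shorter than $b$. So there are at most five segments at $x$, and at most one is shorter than $b/2$. Hence $\Psi$ is admissible, with $c(\Psi)=\frac34-\log b$ and with the required uniform bounds.

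Green's formula gives $J(\Psi)=\Theta c(\Psi)-2m\int\Psi+\int\Psi N$, and $\int\Psi=-\Theta/24$. Expand $\Psi N$ as a sum over ordered pairs of segments. The diagonal terms contribute $-7\Theta/24$, and all other terms are nonpositive. Along a connection of length $l$, the two balls of radius $b$ about its ends overlap in an immersed planar lens, which is empty if $l\ge2b$. The corresponding pairs contribute $-4\pi W(l)$, where $W=-\psi*\mathsf p$. Different connections give different pairs. Hence
$$J(\Psi)\le J_1-4\pi\sum_eW(l_e),\qquad J_1=\Theta\Bigl(\frac{11}{24}+\frac m{12}-\log b\Bigr).$$
On the regular icosahedron equality holds, because $b<\sqrt3/2$.

If $\eta$ is Lipschitz and has the same value at all cone points, then Green's formula also gives
\begin{equation}\label{eq:perturb}
J(\Psi+\eta)=J(\Psi)+\int|\nabla\eta|^2+2\int\eta\,(N-m).
\end{equation}
Let $N_0(z)=2\pi\sum_{u\in\mathbb Z[\omega]}\mathsf p(z-u)$, and let $\eta_0$ be the periodic function of mean zero with $\Delta\eta_0=N_0-m$. Let $T_0$ be a lattice triangle, and put $E=\int_{T_0}|\nabla\eta_0|^2=-\int_{T_0}\eta_0N_0$. On the regular icosahedron, $\varphi_0-\Psi-\eta_0$ is constant. So~\eqref{eq:perturb} gives
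\begin{equation}\label{eq:E}
20E=J_1-120\pi W(1)-J_0<0.0085,
\end{equation}
where the inequality is checked in the Appendix. Consequently, on $M$,
\begin{equation}\label{eq:pair}
J(\Psi)\le J_0+20E-4\pi\sum_e\bigl(W(l_e)-W(1)\bigr).
\end{equation}

\medskip\noindent\textit{Step 3: the area constraint.} Let $\zeta_e$ and $\zeta'_e$ be the angles opposite the edge $e$, and put $\alpha_e=\frac12(\pi-\zeta_e-\zeta'_e)\in[0,\pi/2)$. Then $\sum_e\alpha_e=5\pi$ and
$$5\sqrt3=\sum_e\tfrac14l_e^2(\cot\zeta_e+\cot\zeta'_e)\ge\sum_e\tfrac12l_e^2\tan\alpha_e .$$
Let $\Lambda(l)=\max_{0\le\alpha<\pi/2}(\alpha-\frac34l^2\tan\alpha)$. It follows that $\sum_e\Lambda(l_e)\ge5\pi-\frac{15}2\sqrt3=30\Lambda(1)$. For $x=l^2-1$, define
$$F(x)=4\pi\bigl(W(l)-W(1)\bigr)-\frac{8\pi}{\sqrt3}\,|W'(1)|\,\bigl(\Lambda(l)-\Lambda(1)\bigr).$$
By~\eqref{eq:pair},
\begin{equation}\label{eq:JF}
J(\Psi)\le J_0+20E-\sum_eF(x_e).
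\end{equation}
The Appendix shows that
\begin{equation}\label{eq:F}
F(x)\ge\begin{cases}0.39\,x^2&\text{if }-0.5\le x\le0,\\ 0.105\,x^2&\text{if }0\le x\le0.3,\\ 0.01&\text{if }x\ge0.3.\end{cases}
\end{equation}
If some $x_e$ lies outside $[-0.15,0.3]$, then $\sum_eF(x_e)>0.0087$, and so $J(\Psi)<J_0-10^{-4}$. We may therefore assume that $0.85\le l_e^2\le1.3$ for all $e$.

\medskip\noindent\textit{Step 4: removing the term $20E$.} Map $T_0$ affinely onto each Delaunay triangle $T$, and let $\eta$ be the function on $M$ obtained by transplanting $\eta_0$. By the symmetry of $\eta_0$, the function $\eta$ is continuous, has the same value at all cone points, and has mean zero on each triangle. It is uniformly Lipschitz, because the triangles are acute with sides close to $1$.

Fix $T$, and let $A$ be the linear part of its affine map. Put $a=|\det A|$ and $q=\frac12\operatorname{tr}(A^{\mathsf T}A)$. Then $q$ is the mean of the squared sides of $T$, and $q\ge a\ge0.85$. By symmetry, $\int_{T_0}\nabla\eta_0\nabla\eta_0^{\mathsf T}=\frac12EI$, so $\int_T|\nabla\eta|^2=Eq/a$.

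To estimate $\int\eta N$, split the ball of radius $b$ at each cone point into the sectors spanned by the corners of the triangles. Parametrize a sector at a corner of $T$ by $Ay$, where $y$ lies in the sector at the corresponding corner of $T_0$. Put $t=|y|^2$ and $\tau=|Ay|^2/|y|^2$; the number $\tau$ depends only on the direction of $y$. Write
$$p(\tau t)=p(t)+(\tau-1)\,tp'(t)+\mathcal R(t,\tau).$$
Since $p$ is convex and $\int_0^\infty p=1/\pi$, we have $\mathcal R\ge0$ and $\int_0^\infty\mathcal R\,dt=(\tau^{-1}-2+\tau)/\pi$.

The first two terms vanish for $|y|>b$. For $|y|\le b$ the point $y$ lies in $T_0$, and $\eta$ takes the value $\eta_0(y)$. The mean of $\tau$ over corresponding directions at the three corners is $q$. So the first two terms, summed over the corners of $T$, contribute $a(-E+(q-1)B)$ to $\int\eta N$, where
$$B=2\pi\int_{T_0}\eta_0(y)\sum_u|y-u|^2\,p'(|y-u|^2)\,dy$$
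and $u$ runs over the vertices of $T_0$. In the third term we use $\eta\le\max\eta_0$, which remains valid where the sector extends beyond $T$. The three corners cover each direction once modulo $\pi$, and the means of $\tau$ and $\tau^{-1}$ over all directions are $q$ and $1/a$. So the third term contributes at most $\pi s\max\eta_0$, where $s=1-2a+qa$.

We have $a(q-1)=s+a-1$ and $\sum_Ta=20$. Hence~\eqref{eq:perturb} gives
\begin{equation}\label{eq:transplant}
J(\Psi+\eta)\le J(\Psi)-20E+\sum_T\Bigl(E\,\frac{q-a}a+2(B+\pi\max\eta_0)\,s\Bigr).
\end{equation}
Let $V$ be the variance of the three squared sides of $T$, so that $(q-1)^2+V=\frac13\sum_{e\in T}x_e^2$. Heron's formula reads $a^2=q^2-2V$, and thus $q-a\le V/0.85$. Also
$$0\le s=(q-1)^2+(2-q)(q-a)\le\frac{1.15}{0.85}\bigl((q-1)^2+V\bigr).$$
The Appendix gives $B+\pi\max\eta_0<0.055$, and $E<0.00043$ by~\eqref{eq:E}. So the term of $T$ in~\eqref{eq:transplant} is at most $0.15\cdot\frac13\sum_{e\in T}x_e^2$, and the whole sum is at most $0.1\sum_ex_e^2$. By~\eqref{eq:JF} and~\eqref{eq:F}, we conclude that $J(\Psi+\eta)\le J_0-0.005\sum_ex_e^2$.
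\end{proof}

\section{Main Results}\label{sec:main}

We begin with the graphs against which the minimizers will be compared.

\begin{lemma}\label{lem:construct}
For every sufficiently large $n$ there is an $n$-vertex dual fullerene $I_n$ such that the sequence $(I_n)$ has property {\rm(ii)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $a=\lceil\sqrt{n/30}\,\rceil+1$ and $d=30a^2+2-n$. Then $d\ge2a+1$ and $d=O(a)$. Let $w_1=a$, and choose $w_2\in\{a,a+1\}$ so that $d-(w_2^2-a^2)$ is even. Every nonnegative integer has the form $x^2+3y^2+z^2+3t^2$ (see~\cite{Ramanujan}), so it is a sum of two norms from $\mathbb Z[\omega]$. Write $d-(w_2^2-a^2)=2|u|^2+2|u'|^2$ with $u,u'\in\mathbb Z[\omega]$, and let $w_3,\ldots,w_6$ be $a\pm u$ and $a\pm u'$. Then
$$w_i=a+O(\sqrt a),\qquad \sum_{i=1}^6|w_i|^2=36a^2+2-n .$$

Divide a regular octahedron with edges of length $3a$ into $72a^2$ unit triangles. Label its corners $\pm o_1,\pm o_2,\pm o_3$. At each of $\pm o_j$, select the two edges leading to $\pm o_{j+1}$, with indices modulo $3$. At the $i$th corner, mark the two lattice points that have complex coordinate $w_i$ relative to the two selected edges. They are joined by two geodesics of length $\sqrt3|w_i|$. These bound a bigon around the corner, with angles $\pi/3$ and with the area of $2|w_i|^2$ unit triangles. Remove each bigon and identify its two sides. The identification is a rotation through $\pi/3$ about a lattice point, so the unit triangles match across the seam.

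If all $w_i$ were equal to $a$, the bigons would be disjoint and the remaining surface would consist of $20$ equilateral triangles of side $\sqrt3a$ with vertices at the marked points: one inscribed in each face of the octahedron and two next to each bigon. They form a regular icosahedron. Since $w_i/a\to1$ and $\sqrt3a\sim\sqrt{n/10}$, the actual surface has property~(ii). In particular, for large $n$ its triangulation is simplicial, the marked points have degree $5$, and all other vertices have degree $6$. It has $72a^2-2\sum_i|w_i|^2=2n-4$ faces, and hence $n$ vertices.
\end{proof}

\begin{pro}\label{pro:In}
With $\ell=\sqrt{n/10}$, we have
$$\frac{12}{n\lambda(I_n)}=h(\ell)+\frac\mu\beta+o(1).$$
\end{pro}

\begin{proof}
Scale $S(I_n)$ by $1/\ell$. For large $n$, the ball of radius $3/4$ about the $i$th vertex of degree $5$ is a ball of the standard cone, and the concentric balls of radius $2/3$ cover the surface. Let $z_i$ be the scaled complex coordinate in the $i$th ball, measured from one of the $30$ geodesics; it is defined up to rotations by multiples of $\pi/3$. The function $w=\varphi_0-\log|z|$ is smooth for $|z|<1$ and invariant under these rotations, and it satisfies $w(0)=0$ and $\Delta w=-m$. On the $i$th ball put $g_i=h_0+w(z_i)/\beta$. By~\eqref{eq:cone} and Taylor's formula,
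$$Hg_i=\frac{3m}{2\beta\ell^2}+O(\ell^{-3})=\frac{12+o(1)}n$$
at the vertices of degree $6$, and $Hg_i=O(1/n)$ at the apex.

Take a smooth partition of unity $(\chi_i)$, supported in the balls of radius $0.7$ and with uniformly bounded derivatives, and let $g=\sum_i\chi_ig_i$. Where two balls overlap, $g_i=h(\ell)+\varphi_0(z_i)/\beta+O(\ell^{-2})$. The transition maps between the coordinates tend to symmetries of $\varphi_0$. Hence $g_i-g_j$ is the sum of a smooth function that tends to $0$ in $C^1$ and an error $O(\ell^{-2})$. If $\chi_j(v)>0$, then
$$(Hg)(v)=\sum_i\chi_i(v)(Hg_i)(v)-\sum_i\sum_{u\sim v}(\chi_i(u)-\chi_i(v))(g_i(u)-g_j(u)),$$
and the double sum is $o(\ell^{-2})$. Thus $Hg=\frac{12}n(1+\varepsilon)$ for a function $\varepsilon$ with $\overline{\varepsilon^2}=o(1)$. Since $g=1$ at the twelve vertices of degree $5$, we have $\sum_v(Hg)(v)=\sum_vk(v)g(v)=12$, so $\bar\varepsilon=0$. Passing from sums to integrals gives $\bar g=h(\ell)+\mu/\beta+o(1)$ and $\operatorname{Var}g=O(1)$.

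The scaled surfaces are uniformly bi-Lipschitz to the icosahedron. The Poincar\'e inequality, applied to piecewise linear functions, shows that the second smallest Laplacian eigenvalue of $I_n$ is at least $c/n$ for some constant $c>0$. The same holds for $H$, because $k\ge0$. Let $f$ be the Perron vector with $\bar f=1$, and write $g=\alpha f+g'$ with $g'\perp f$. Then $\|g'\|\le(n/c)\|Hg\|=O(\sqrt n)$. Hence $\alpha=\bar g+O(1)$ and $\operatorname{Var}f=O(1/\log^2n)$. Finally, $\lambda(I_n)f^{\mathsf T}g=f^{\mathsf T}Hg$ gives
\[
\frac{12}{n\lambda(I_n)}=\frac{\bar g+\operatorname{Cov}(f,g)}{1+\operatorname{Cov}(f,\varepsilon)}=\frac{\bar g+O(1/\log n)}{1+o(1/\log n)}=\bar g+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\lambda_n=\lambda(G_n)$. By minimality and Proposition~\ref{pro:In}, we have $\lambda_n>0$ for large $n$ and
\begin{equation}\label{eq:upper}
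\frac{12}{n\lambda_n}\le h\bigl(\sqrt{n/10}\bigr)+\frac\mu\beta+o(1)=\frac{\log n+C+o(1)}{2\beta}.
\end{equation}
As $24\beta=40\sqrt3\pi$, part (iii) is the assertion that equality holds here.

It suffices to show that every subsequence of $(G_n)$ has a further subsequence along which (i)--(iii) hold. By Lemma~\ref{lem:few}, we may pass to a subsequence in which the irregular vertices form a fixed number $s$ of sets $Y_1,\ldots,Y_s$, of bounded diameter and with mutual distances tending to infinity. Since the degrees are bounded, we may also assume that for each $i$ and each radius, the ball of that radius about $Y_i$ is eventually independent of $n$. These balls exhaust an infinite triangulation $X_i$ whose set of irregular vertices is $Y_i$. A finitely supported function on $X_i$ can be copied to $G_n$, so $X_i$ is stable.

\begin{claim}[1]
We have $s=12$, and $k(Y_i)=1$ for all $i$.
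\end{claim}

\noindent\textit{Proof.} By Lemma~\ref{lem:stable}(i), the numbers $k(Y_i)$ are positive integers, and their sum is $12$. Suppose that $s\le11$. Then $\sum_i(2\pi-\frac\pi3k(Y_i))\le18\pi$. By Lemma~\ref{lem:stable}(ii), there is a fixed $R\ge2$ such that $\vartheta(R)\le19\pi$ on $S(G_n)$ for large $n$. Let $R'=\sqrt n/\log n$, let $t$ be the distance to the irregular vertices truncated to $[R,R']$, and let $f$ be the discretization of $\log(t/R)/\log(R'/R)$. This function vanishes at the irregular vertices. By~\eqref{eq:polar} and Lemma~\ref{lem:avg}, we have $\bar f=1-o(1)$ and $Q(f)\le19\sqrt3\pi/\log(R'/R)$. Now~\eqref{eq:ray} gives $n\lambda_n\le(38\sqrt3\pi+o(1))/\log n$, which contradicts~\eqref{eq:upper}. \hfill$\diamond$

\medskip
By Lemma~\ref{lem:stable}(iii), we can replace a fixed disc around each $Y_i$ in $S(G_n)$ by the tip of a cone of angle $\theta$. Nothing changes if $X_i$ is the standard cone. We obtain a flat sphere $S_n$ with twelve cone points and area $\frac{\sqrt3}2n+O(1)$. Write this area as $5\sqrt3\ell^2$, so that $\ell^2=n/10+O(1)$, and let $M_n\in\mathcal M$ be $S_n$ scaled by $1/\ell$.

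\begin{claim}[2]
With the constants $c_{X_i}$ of Lemma~\ref{lem:cap},
$$\frac{12}{n\lambda_n}\ge h(\ell)+\frac\mu\beta+\frac{\delta(M_n)}{10^4\,\Theta\beta}+\frac1{12}\sum_{i=1}^{12}c_{X_i}-o(1).$$
\end{claim}

\noindent\textit{Proof.} Take $\varphi$ from Proposition~\ref{pro:ico} for $M_n$, and regard $\Phi=h(\ell)+\varphi/\beta$ as a function on $S_n$. Here $r$ denotes the distance to the cone points in $S_n$. Fix a large $R$. For large $n$, the set $\{r\le R+4\}$ consists of twelve disjoint embedded cone balls, on which $\Phi=h(r)+O(R/\ell)$. Hence $\max\{\Phi,h(R+4)\}$ is constant on $\{r\le R+3\}$, and it defines a function on $S(G_n)$. Let $f$ be its discretization. Near each $Y_i$, multiply $f$ by a function attaining the capacity $\operatorname{cap}_i(R)$ of $X_i$, and call the result $g$. By Lemma~\ref{lem:avg},
$$Q(g)\le\frac{\sqrt3}{\beta^2}\int_{r>R}|\nabla\varphi|^2+h(R+4)^2\sum_i\operatorname{cap}_i(R).$$
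The Dirichlet integral is invariant under scaling. So the Lipschitz bound in Proposition~\ref{pro:ico} gives
$$\int_{r>R}|\nabla\varphi|^2=J(\varphi)+2\Theta\bar\varphi+\Theta\log(\ell/R)+O(R/\ell).$$
By Lemma~\ref{lem:cap}, the capacity term is at most $12h(R)-\sum_ic_{X_i}+\varepsilon_R$, where $\varepsilon_R$ does not depend on $n$ and tends to $0$ as $R\to\infty$. Since $\sqrt3\,\Theta=12\beta$, we obtain
$$Q(g)\le12\Bigl(h(\ell)+\frac{J(\varphi)}{\Theta\beta}+\frac{2\bar\varphi}\beta\Bigr)-\sum_ic_{X_i}+\varepsilon_R+o(1).$$
The changes near the sets $Y_i$ affect boundedly many vertices by bounded amounts, and $\bar\varphi$ is bounded. Hence $\bar g\ge h(\ell)+\bar\varphi/\beta-o(1)$. By~\eqref{eq:ray},
\begin{align*}
\frac{144}{n\lambda_n}&\ge24\bar g-n\lambda_n\bar g^{\,2}\ge24\bar g-Q(g)\\
&\ge12\Bigl(h(\ell)-\frac{J(\varphi)}{\Theta\beta}\Bigr)+\sum_ic_{X_i}-\varepsilon_R-o(1).
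\end{align*}
Now use $J(\varphi)\le-\Theta\mu-10^{-4}\delta(M_n)$, and let first $n$ and then $R$ tend to infinity. \hfill$\diamond$

\medskip
Comparing Claim~2 with~\eqref{eq:upper} shows that every $c_{X_i}$ is $0$, that $\delta(M_n)\to0$, and that equality holds in~\eqref{eq:upper}. The last statement is~(iii). By Lemma~\ref{lem:cap}, every $X_i$ is the standard cone, which proves~(i) and shows that $S_n=S(G_n)$. Finally, all Delaunay edges of $M_n$ have length $1+o(1)$, so all angles of the Delaunay triangles tend to $\pi/3$. For large $n$, exactly five triangles therefore meet at each cone point, and the triangulation is that of the icosahedron. This proves~(ii).
\end{proof}

\section{Concluding Remarks}

The leading term $40\sqrt3\pi/(n\log n)$ comes from the presence of twelve distant clusters of charge one. The degrees and the shape of the minimizers are both decided by the constant $C$, which is why the proof needs the second term. The formula is already close for small icosahedral graphs. The dual fullerenes with icosahedral symmetry on $32$ and $42$ vertices have $6-\rho=(9-\sqrt{69})/2\approx0.347$ and $6-\rho=4-\sqrt{14}\approx0.258$. Theorem~\ref{thm:main}(iii) without the error term gives $0.337$ and $0.254$.

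Our proof passes to subsequences, so it gives no explicit threshold for~(i). It also locates the vertices of degree $5$ only up to $o(\sqrt n)$, and so it does not single out one graph for each $n$. The exact minimizer presumably depends on the arithmetic of $n$. The following case seems the natural one to try first.

\begin{que}
Let $n=10(a^2+ab+b^2)+2$ for integers $a$ and $b$, not both zero. Does every $n$-vertex maximal planar graph with minimum spectral radius have the rotational symmetry of the icosahedron?
\end{que}

\section*{Appendix: the numerical estimates}

We verify the three estimates deferred in the proof of Proposition~\ref{pro:ico}.

\medskip\noindent\textit{The bound~\eqref{eq:E}.} Let $P(l)$ be the mass of $\mathsf p*\mathsf p$ outside the disc of radius $l$. For $l>b$ we have $\Delta W=2\pi\,\mathsf p*\mathsf p$, and $W$ vanishes for $l\ge2b$. Hence $W(l)=\int_l^\infty P(t)\,dt/t$ for $l\ge b$. For $l\le\sqrt2$, write $l=\sqrt2\,u$, $u=\cos\alpha$, $w=\sin\alpha$, and $I=\int_0^\alpha\sin^4t\,dt$. Integration over the lens gives
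\begin{align*}
(\mathsf p*\mathsf p)(l)&=\frac{128}{9\pi^2}\bigl((1-6u^2)I+uw^5\bigr),\\
P(l)&=\frac{16}{9\pi}\bigl((48u^4-16u^2+3)I+(3u-10u^3)w^5\bigr).
\end{align*}
At $l=1$ we have $\alpha=\pi/4$ and $I=\frac{3\pi}{32}-\frac14$. Let $\mathsf G=0.9159655\ldots$ be Catalan's constant, so that $\int_0^{\pi/4}t\tan t\,dt=\frac12\mathsf G-\frac\pi8\log2$. We obtain
$$P_1:=P(1)=\frac76-\frac{32}{9\pi}=0.034898\ldots,\qquad -P'(1)=\frac{160}{9\pi}-\frac{16}3=0.325509\ldots,$$
$$W(1)=\frac{\mathsf G-1/6}\pi-\frac{\log2}4-\frac1{16}=0.00272246\ldots.$$
Therefore
$$20E=20\pi\,(1.4095067\ldots-0.0163347\ldots-1.3930379\ldots)<0.0085 .$$

\medskip\noindent\textit{The bounds~\eqref{eq:F}.} For $l\le2/\sqrt3$ we have $\Lambda(l)=\alpha-\sin\alpha\cos\alpha$, where $\cos\alpha=\sqrt3\,l/2$. For larger $l$ we have $\Lambda(l)=0$. Since $|W'(1)|=P_1$,
$$F'(x)=\frac{2\pi}{l^2}\Bigl(P_1\,l\sqrt{4-3l^2}-P(l)\Bigr)\qquad\bigl(-\tfrac12\le x\le\tfrac13\bigr).$$
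The density $\mathsf p$ is log-concave, and hence so is $\mathsf p*\mathsf p$. It follows that $\mathsf p*\mathsf p$ is radially nonincreasing and that $P$ is log-concave.

Let $x\le0$. Monotonicity gives $P(l)\ge P_1+\frac12|P'(1)||x|\ge P_1(1+4.6|x|)$, while $l\sqrt{4-3l^2}\le1+|x|$. Hence $F(x)\ge3.6\pi P_1x^2\ge0.39x^2$.

Let $0<x\le0.3$. Log-concavity and $|P'(1)|>9P_1$ give $P(l)\le P_1e^{-9(l-1)}\le P_1l^{-9}$. Thus $F'(x)\ge2\pi P_1j(x)$, where
$$j(x)=\sqrt{\frac4{1+x}-3}-(1+x)^{-11/2}.$$
The function $j$ is concave on $[0,0.3]$ and $j(0)=0$, so $x^{-2}\int_0^xj$ is nonincreasing. We have $j(0.1)>0.205$, $j(0.2)>0.21$, and $j(0.3)>0.04$, so concavity gives $\int_0^{0.3}j>0.0435$. Hence $F(x)\ge2\pi P_1\cdot\frac{0.0435}{0.09}\,x^2\ge0.105x^2$.

Let $x\ge0.3$. Then $W(l)\ge0$, $\Lambda(l)<0.0027$, and $\Lambda(1)>0.0905$. Hence $F(x)>0.506\cdot0.0878-0.0343>0.01$.

\medskip\noindent\textit{The bound $B+\pi\max\eta_0<0.055$.} Let $\xi$ run over the nonzero frequencies of $\mathbb Z[\omega]$-periodic functions. They form a triangular lattice with $|\xi|^2=m^2\nu$, where $\nu=1,3,4,7,\ldots$. The Fourier coefficients of $N_0$ are $m\hat{\mathsf p}(\xi)$, so those of $\eta_0$ are $-\hat{\mathsf p}(\xi)/(m\nu)$. By Parseval's identity,
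$$\sum_\xi\hat{\mathsf p}(\xi)^2=\frac{\sqrt3}2\bigl((\mathsf p*\mathsf p)(0)+6(\mathsf p*\mathsf p)(1)\bigr)-1<0.0043 .$$
In terms of the Bessel function $\mathsf J_2$, we have $\hat{\mathsf p}(\xi)=8\mathsf J_2(b|\xi|)/(b|\xi|)^2$. For the six frequencies with $\nu=1$, the argument is $bm=5.1301\ldots$. This is close to the first zero $5.1356\ldots$ of $\mathsf J_2$, and $\mathsf J_2(bm)=0.0018\ldots$, so $|\hat{\mathsf p}(\xi)|<0.0006$. For the other frequencies,
$$\sum_{\nu\ge3}\nu^{-2}=6\zeta(2)L(2,\chi_{-3})-6<1.72 .$$
The Cauchy--Schwarz inequality and Parseval's identity now give
$$\max\eta_0\le\frac{0.0036+\sqrt{0.0043\cdot1.72}}m<0.0124,\qquad \bigl(\overline{\eta_0^2}\bigr)^{1/2}\le\frac1m\sqrt{6\cdot0.0006^2+\frac{0.0043}9}<0.00303 .$$
In the definition of $B$, the function $\eta_0$ is multiplied by a weight with values in $[-24,0]$. Since $\int_{T_0}\eta_0=0$, we may add $12$ to this weight, and so $|B|\le12\cdot\frac{\sqrt3}4\cdot0.00303<0.016$. Hence $B+\pi\max\eta_0<0.016+0.039=0.055$.

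\end{document}
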